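\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Mthin}{M_{\mathrm{thin}}}
\newcommand{\Mthick}{M_{\mathrm{thick}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

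\title[A short proof of effective stability]{A short proof of the effective stability of negatively curved Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C25}

\begin{abstract}
J\"ackel proved that on a closed manifold of dimension at least four, a negatively curved almost Einstein metric that is hyperbolic on the thin part lies close to an Einstein metric, with constants independent of volume, diameter and injectivity radius. We give a short proof. It rests on one energy estimate, with a weight that grows into the thin part, and on a packing argument in Euclidean space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Many Einstein metrics have been found by building an approximate solution and then correcting it (see \cite{And06,Bam12,FP20,HJ24}). It is useful to know when the correction can be made with constants that do not depend on the size of the manifold. For curvature close to $-1$, Hamenst\"adt and J\"ackel \cite[Theorem 1]{HJ22}, building on work of Tian \cite{Tian}, achieved this under a lower bound on the injectivity radius. J\"ackel \cite[Theorem 1.1]{Jac25} then removed that bound for metrics that are hyperbolic on the thin part. This note gives a simpler proof of the latter theorem.

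Fix a Margulis constant $\mu=\mu(n)$ for sectional curvature in $[-n,0)$, and put $\Mthin=\{\inj<\mu\}$ and $\Mthick=\{\inj\geq\mu\}$. Decreasing $\mu$ only weakens hypothesis (iii) below.

\begin{thm}[J\"ackel]\label{thm:main}
Given $n\geq4$, $\alpha\in(0,1)$, $K>0$ and $\Lambda\geq0$, there are $\varepsilon_0,C>0$, depending only on these four numbers, for which the following holds. Suppose that $\varepsilon\leq\varepsilon_0$ and that $(M,\bar g)$ is a closed Riemannian $n$-manifold such that
\begin{enumerate}[(i)]
\item $E:=\Ric(\bar g)+(n-1)\bar g$ satisfies $\|E\|_{C^0}\leq\varepsilon$ and $\|E\|_{L^2}\leq\varepsilon$;
\item $\sec\leq-K$ on $M$;
\item $\sec=-1$ on $\Mthin$;
\item $\|\nabla\Ric(\bar g)\|_{C^0}\leq\Lambda$.
\end{enumerate}
Then $M$ carries a metric $g_0$ of negative sectional curvature with
\[
\Ric(g_0)=-(n-1)g_0\qquad\text{and}\qquad\|g_0-\bar g\|_{C^{2,\alpha}}\leq C\varepsilon^{1-\alpha}.
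\]
\end{thm}

As in \cite{Jac25}, H\"older norms are measured in the universal cover (see Section~\ref{sec:C0}). We do not assume that $M$ is orientable. The case $n=3$, which we do not treat, is covered by \cite[Theorem 2]{HJ22}. We also recover \cite[Corollary 1.2]{Jac25}.

\begin{cor}\label{cor:main}
In Theorem~\ref{thm:main}, replace \emph{(iii)} and the $L^2$-bound in \emph{(i)} by the assumption that $\sec=-1$ outside a set of volume at most $v$ on which $\inj\geq\iota>0$. Then the conclusion still holds, with constants that also depend on $v$ and $\iota$.
\end{cor}

\subsection{Strategy}

In a suitable gauge, the Einstein equation for $\bar g+h$ reads $\cL h=-2E-Q(h)$, where $\cL$ is linear and elliptic and $Q$ is quadratic. An estimate of Koiso \cite{Koi78} inverts $\cL$ on $L^2$. The difficulty is to get a pointwise bound. Elliptic estimates are uniform only in the universal cover, and a small ball there may cover a point $x\in\Mthin$ a large number $N(x)$ of times.

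We follow the plan of \cite{Jac25}: bound $N$ exponentially in the distance to $\Mthick$, and compensate for it using the larger spectral gap of $\cL$ on hyperbolic tubes. Norms that mix H\"older and weighted integral terms go back to \cite{Tian,HJ22}. Both halves of the plan are carried out differently here.

\smallskip
\emph{One weight.} In \cite{Jac25}, every point deep in a tube has its own weighted $H^2$-seminorm, whose weight decays away from that point. These seminorms involve $C^2$ cut-off functions, built from the smoothing theorem of Buser, Colbois and Dodziuk \cite{BCD93}. We use instead the single weight
\[
W=\exp\Big(\frac{n-2}{2}\,d(\cdot,\Mthick)\Big),
\]
which \emph{grows} into the thin part. It costs nothing, because $E=0$ wherever $W>1$. Agmon's method \cite{Agm82}, applied to the Lipschitz function $\max\{W-2,0\}$, bounds $Wh$ by $W\cL h$ in $L^2$. No smooth cut-off, smoothing of distance functions, or integral estimate of second derivatives is needed.

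\smallskip
\emph{Counting at the boundary.} To show $N\leq CW^2$, we move the count to the nearest boundary point of the tube by the triangle inequality. There the orbit is uniformly separated, and the hyperbolic distance formula turns the count into a packing problem in a Euclidean ball. The fact that the orbit lies on a flat manifold of dimension at most $\lfloor\frac{n+1}{2}\rfloor$ is taken from \cite{Jac25}; the same exponent appears in Reznikov's bound for tube radii \cite{Rez95}. We avoid the radial projections, the use of Gromov hyperbolicity and the case distinction of \cite[Section 3]{Jac25}.

\smallskip
Two further tools of \cite{Jac25} drop out. An integration by parts in the manner of McKean \cite{McK70} replaces Sullivan's theorem \cite{Sul87}, and interpolation replaces Moser iteration.

\subsection{Structure of the article}

Section~\ref{sec:prelim} sets up the equation and proves the unweighted estimates. Section~\ref{sec:count} bounds $N$, and Section~\ref{sec:inv} proves the weighted estimate. Section~\ref{sec:proof} concludes with the contraction principle.

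\section{Preliminaries}\label{sec:prelim}

From now on $(M,\bar g)$ is connected and satisfies (i)--(iv) with $\varepsilon\leq\min\{1,(n-2)K/4\}$. Since the curvature is negative and $\Ric\geq-n$, we have $\sec\in[-n,-K]$. Unless stated otherwise, all geometric quantities refer to $\bar g$, and $C$ denotes constants depending only on $n,\alpha,K,\Lambda$. The letters $h$ and $f$ denote symmetric $2$-tensors. We write $\pi\colon\tilde M\to M$ for the universal covering and $\Gamma$ for its deck group.

\subsection{The Einstein operator}

We work in DeTurck's gauge \cite{DeT83}. For a metric $g=\bar g+h$ let $V$ be the $g$-trace of the tensor $\nabla^g-\nabla^{\bar g}$, and put
\[
\Phi(g)=2\Ric(g)+2(n-1)g-\mathrm{Lie}_Vg.
\]
By \cite[Lemma 2.1]{Shi89}, in a $\bar g$-orthonormal frame,
\begin{equation}\label{eq:shi}
\begin{split}
\Phi(g)_{ij}={}&-g^{ab}\nabla_a\nabla_bh_{ij}+g^{ab}(g_{ip}R_{japb}+g_{jp}R_{iapb})+2(n-1)g_{ij}\\
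&+(g^{-1}*g^{-1}*\nabla h*\nabla h)_{ij}.
\end{split}
\end{equation}
Here $\Rm=(R_{ijkl})$ is the curvature tensor of $\bar g$, with $\Ric_{ij}=R_{iaja}$, and $*$ denotes universal linear combinations of contractions. Inserting $g^{-1}=\bar g^{-1}-g^{-1}h=\bar g^{-1}-h+g^{-1}h^2$ gives
\[
\Phi(\bar g+h)=2E+\cL h+Q(h),
\]
where
\begin{align}
\cL h&=\nabla^*\nabla h+\cR h+2(n-1)h,\notag\\
(\cR h)_{ij}&=\Ric_{ip}h_{pj}+\Ric_{jp}h_{pi}-2R_{iajb}h_{ab},\notag\\
Q(h)&=g^{-1}*h*\nabla^2h+g^{-1}*g^{-1}*\nabla h*\nabla h+g^{-1}*h*h*\Rm.\label{eq:Q}
\end{align}
The next lemma is standard (compare \cite[Lemma 2.1]{And06}).

\begin{lem}\label{lem:detect}
A $C^{2,\alpha}$ metric $g$ on $M$ with $\Phi(g)=0$ and $\Ric(g)<0$ is smooth and satisfies $\Ric(g)=-(n-1)g$.
\end{lem}

\begin{proof}
By \eqref{eq:shi}, in local coordinates $g^{ab}\partial_a\partial_bg_{ij}$ is a smooth function of $x$, $g$ and $\partial g$. So $g$ is smooth by Schauder theory. Now take all operators with respect to $g$. By the Bianchi identity, $\dv-\frac12d\tr$ annihilates $\Ric(g)+(n-1)g$, and hence also $\mathrm{Lie}_Vg$. This says that $\nabla^*\nabla V=\Ric(V)$. Therefore $\int|\nabla V|^2=\int\Ric(V,V)$, which forces $V=0$.
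\end{proof}

\subsection{$C^0$-estimate}\label{sec:C0}

The cover $\tilde M$ has infinite injectivity radius, and $\Ric$ and $\nabla\Ric$ are bounded. By \cite{And90,HH97} there is $\rho=\rho(n,\alpha,\Lambda)>0$ such that every $\rho$-ball in $\tilde M$ has harmonic coordinates in which $\bar g_{ij}$ and $\bar g^{ij}$ are uniformly bounded in $C^{2,\alpha}$. The $C^{k,\alpha}$-norm of a tensor on $M$ is the supremum of the $C^{k,\alpha}$-norms of the coefficients of its lift, taken over the concentric balls of radius $\rho/2$. In particular $\|\Rm\|_{C^{0,\alpha}}\leq C$. The interior Schauder estimates \cite[Chapter 6]{GT01} in these charts give
\begin{equation}\label{eq:schauder}
\|h\|_{C^{2,\alpha}}\leq C\big(\|\cL h\|_{C^{0,\alpha}}+\|h\|_{C^0}\big)
\end{equation}
(see also \cite[Proposition 2.5]{HJ22}). For $x\in M$ with lift $\tilde x$, define
\[
N(x)=\#\{\gamma\in\Gamma : d(\tilde x,\gamma\tilde x)<2\mu\}.
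\]

\begin{lem}\label{lem:C0}
Every $h\in C^{2,\alpha}$ satisfies
$\|h\|_{C^{2,\alpha}}\leq C\big(\|\cL h\|_{C^{0,\alpha}}+\|\sqrt N\,h\|_{L^2}\big)$.
\end{lem}

\begin{proof}
Let $B\subseteq\tilde M$ be an open ball of radius $s\leq\mu$. Each $z\in M$ has at most $N(z)$ preimages in $B$, so the lift $\tilde h$ satisfies $\int_B|\tilde h|^2\leq\int_MN|h|^2$. Since the curvature is negative, $\vol(B)\geq s^n/C$. Hence $|\tilde h|\leq Cs^{-n/2}\|\sqrt N\,h\|_{L^2}$ at some point of $B$. Comparing this point with the centre of $B$, which is arbitrary, we get
\[
\|h\|_{C^0}\leq s\|\nabla h\|_{C^0}+Cs^{-n/2}\|\sqrt N\,h\|_{L^2}.
\]
Insert this in \eqref{eq:schauder}, and choose $s$ so small that the gradient term is absorbed by the left side.
\end{proof}

\subsection{The thin part}\label{sec:thin}

We use the following classical facts \cite{BGS85}. Every $\gamma\in\Gamma\setminus\{1\}$ translates a unique geodesic, its axis. The function $d_\gamma(x)=d(x,\gamma x)$ is convex and attains its minimum on the axis. The stabilizer of an axis is infinite cyclic. By the Margulis lemma, all $\gamma\neq1$ that move a given point by less than $2\mu$ have the same axis. Thus $\pi^{-1}(\Mthin)$ is a disjoint union of open sets
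\begin{equation}\label{eq:tube}
T=\bigcup_{k\neq0}\{d_{\varphi^k}<2\mu\},
\end{equation}
where $\varphi$ generates the stabilizer of an axis. As $\Gamma$ is not cyclic, $\Mthick\neq\emptyset$.

Each nonempty set on the right of \eqref{eq:tube} is convex, is $\varphi$-invariant and contains the axis. So $T$ contains the perpendicular from each of its points to the axis. Let $(t,r,\theta)$ be Fermi coordinates on $\tilde M$: here $t$ is arclength along the axis, $r$ is the distance to the axis, and $\theta\in S^{n-2}$ is the normal direction in a parallel frame. Then
\[
\varphi(t,r,\theta)=(t+\ell,r,A\theta)\qquad\text{with }\ell>0,\ A\in\mathrm O(n-1).
\]
By (iii) and the Jacobi equation along the perpendiculars, $\bar g$ agrees on $T$ with
\[
g_{\mathrm{hyp}}=\cosh^2r\,dt^2+dr^2+\sinh^2r\,d\theta^2.
\]
This formula defines a $\varphi$-invariant metric on all of $\tilde M$, isometric to $\bbH^n$. We need two consequences.

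First, the functions $\log\cosh r$ on the various sets $T$ descend to a smooth function $b$ on $\Mthin$. It satisfies $|\nabla b|=\tanh r\leq1$ and
\begin{equation}\label{eq:b}
\dv\nabla b=\cosh^{-2}r+\big(\tanh r+(n-2)\coth r\big)\tanh r=n-1.
\end{equation}
Second, as observed in \cite[Section 3]{Jac25},
\begin{equation}\label{eq:dist}
d(y,\varphi^ky)=d_{\mathrm{hyp}}(y,\varphi^ky)\qquad\text{for all }y\in\overline T,\ k\in\bbZ.
\end{equation}
Indeed, for $y\in T$ the segment from $y$ to $\varphi^ky$ stays in one of the convex sets in \eqref{eq:tube}, so it is also a geodesic of $g_{\mathrm{hyp}}$. The equality extends to $\overline T$ by continuity.

\subsection{$L^2$-estimates}

For Lipschitz $h$, the quadratic form of $\cL$ is
\[
q(h)=\int_M|\nabla h|^2+\langle\cR h,h\rangle+2(n-1)|h|^2.
\]
If $h$ is $C^2$ and $u$ is a Lipschitz function, then $|\nabla(uh)|^2=\langle\nabla h,\nabla(u^2h)\rangle+|\nabla u|^2|h|^2$. Integrating by parts gives
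\begin{equation}\label{eq:agmon}
q(uh)=\int_Mu^2\langle\cL h,h\rangle+|\nabla u|^2|h|^2.
\end{equation}

Put $\beta=\frac{n-2}{2}$. Part (a) of the next lemma is Koiso's estimate \cite{Koi78} (see also \cite[Section 12.H]{Bes87}). Part (b) combines the same two lower bounds as in \cite{Jac25}.

\begin{lem}\label{lem:gap}
Let $h$ be Lipschitz.
\begin{enumerate}[(a)]
\item We have $q(h)\geq\frac12(n-2)K\,\|h\|_{L^2}^2$.
\item If $h$ has compact support in $\Mthin$, then $q(h)\geq\big(\beta^2+\frac14\big)\|h\|_{L^2}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
At a given point, diagonalize $h$ in an orthonormal basis, with eigenvalues $\lambda_i$. Let $K_{ij}$ be the sectional curvatures of the coordinate planes. Then $\langle\cR h,h\rangle=\sum_{i\neq j}K_{ij}(\lambda_i-\lambda_j)^2$. Integrating by parts and commuting derivatives gives the Bochner formula
\[
\int_M|\nabla h|^2+\tfrac12\langle\cR h,h\rangle=\int_M\tfrac12\sum_{i,j,k}(\nabla_ih_{jk}-\nabla_jh_{ik})^2+|\dv h|^2\geq0,
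\]
first for smooth $h$ and then, by density, for Lipschitz $h$. So $q(h)$ is at least the integral of
\[
\tfrac12\langle\cR h,h\rangle+2(n-1)|h|^2=2\sum_iE_{ii}\lambda_i^2-\tfrac12\sum_{i\neq j}K_{ij}(\lambda_i+\lambda_j)^2.
\]
Since $\frac12\sum_{i\neq j}(\lambda_i+\lambda_j)^2=(n-2)|h|^2+(\tr h)^2$, this expression is at least $((n-2)K-2\varepsilon)|h|^2$ everywhere, and at least $(n-2)|h|^2$ on $\Mthin$. This proves (a). It also proves (b) for $n=4,5$, where $n-2\geq\beta^2+\frac14$.

Now let $n\geq6$ and let $h$ be as in (b). By \eqref{eq:b},
\[
(n-1)\|h\|_{L^2}^2=-\int_M\langle\nabla b,\nabla|h|^2\rangle\leq2\|h\|_{L^2}\|\nabla h\|_{L^2}.
\]
On $\Mthin$ we have $\langle\cR h,h\rangle=-2n|h|^2+2(\tr h)^2$. Therefore
\[
q(h)\geq\Big(\frac{(n-1)^2}{4}-2\Big)\|h\|_{L^2}^2=\Big(\beta^2+\frac{2n-11}{4}\Big)\|h\|_{L^2}^2,
\]
and $2n-11\geq1$.
\end{proof}

\section{Counting preimages}\label{sec:count}

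Put $m=\lfloor\frac{n-1}{2}\rfloor$. The following is the form of \cite[Proposition 3.1]{Jac25} that we need.

\begin{prop}\label{prop:count}
For all $x\in M$ we have $N(x)\leq Ce^{(m+1)d(x,\Mthick)}$.
\end{prop}

We deduce it from a count in hyperbolic space.

\begin{lem}\label{lem:pack}
Let $\psi(t,r,\theta)=(t+\ell,r,A\theta)$ be an isometry of $\bbH^n$ with $A\in\mathrm{SO}(n-1)$. Suppose that $d_{\mathrm{hyp}}(y,\psi^ky)\geq2\mu$ for all $k\neq0$. Then, for every $R\geq0$,
\[
\#\{k\in\bbZ : d_{\mathrm{hyp}}(y,\psi^ky)\leq R\}\leq\big(1+2e^{R/2}/\mu\big)^{m+1}.
\]
\end{lem}

\begin{proof}
Write points as $(t,v)$ with $v=\sinh(r)\,\theta\in\bbR^{n-1}$. In the hyperboloid model this is the point $(\cosh r\cosh t,\cosh r\sinh t,v)$. So the distance $d$ between two points $(t,v)$ and $(t',v')$ with the same $r$ satisfies
\begin{equation}\label{eq:sinh}
4\sinh^2\frac d2=4\cosh^2r\,\sinh^2\frac{t-t'}{2}+|v-v'|^2.
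\end{equation}
Choose an orthogonal splitting $\bbR^{n-1}=\bbC^m\oplus\bbR^{n-1-2m}$ such that $A$ rotates each factor $\bbC$ and fixes the last summand. If $y=(t,z_1,\dots,z_m,v_0)$, then
\[
\psi^ky=(t+k\ell,\,e^{i\sigma_{k1}}z_1,\dots,e^{i\sigma_{km}}z_m,\,v_0)\qquad\text{with }\sigma_{kj}\in[-\pi,\pi].
\]
Define
\[
p_k=\big(k\ell\cosh r,\ \sigma_{k1}|z_1|,\dots,\sigma_{km}|z_m|\big)\in\bbR^{m+1}.
\]
Interpolating the first coordinate and the angles linearly gives a path of length $|p_k-p_{k'}|$ from $\psi^ky$ to $\psi^{k'}y$. Hence $|p_k-p_{k'}|\geq2\mu$ for $k\neq k'$.

On the other hand, $|s|\leq2|\sinh(s/2)|$ for all $s$, and $|\sigma|\leq2|e^{i\sigma}-1|$ for $|\sigma|\leq\pi$. So if $d_{\mathrm{hyp}}(y,\psi^ky)\leq R$, then \eqref{eq:sinh} gives $|p_k|\leq4\sinh(R/2)\leq2e^{R/2}$. The open Euclidean $\mu$-balls about these $p_k$ are thus disjoint and lie in a ball of radius $2e^{R/2}+\mu$. Comparing volumes proves the lemma.
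\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
On $\Mthick$ we have $N=1$. Let $x\in\Mthin$, and let $\tilde x\in T$ be a lift, with $T$ and $\varphi$ as in \eqref{eq:tube}. Then $N(x)$ is the number of $k$ with $d(\tilde x,\varphi^k\tilde x)<2\mu$. Two such $k$ of equal parity differ by an even number $2j$ with $d(\tilde x,\varphi^{2j}\tilde x)<4\mu$.

Let $y$ be a point of $\tilde M\setminus T$ nearest to $\tilde x$. Then $y\in\overline T$, and $d(\tilde x,y)\leq D:=d(x,\Mthick)$. By the triangle inequality,
\[
N(x)\leq2\,\#\{j\in\bbZ : d(y,\varphi^{2j}y)\leq2D+4\mu\}.
\]
Since $y\notin T$, we have $d(y,\varphi^ky)\geq2\mu$ for all $k\neq0$. By \eqref{eq:dist} all these distances are hyperbolic distances. Now apply Lemma~\ref{lem:pack} with $R=2D+4\mu$ to $\psi=\varphi^2$, whose rotation part lies in $\mathrm{SO}(n-1)$.
\end{proof}

\section{Invertibility of $\cL$}\label{sec:inv}

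\subsection{Hybrid norms}

Recall that $\beta=\frac{n-2}{2}$ and $W=e^{\beta d(\cdot,\Mthick)}$. The function $W\geq1$ is Lipschitz, with $|\nabla W|\leq\beta W$ almost everywhere. Since $n\geq4$, we have $m+1\leq n-2=2\beta$, and Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:NW}
N\leq CW^2.
\end{equation}

\begin{definition}
For $h\in C^{2,\alpha}$ and $f\in C^{0,\alpha}$, put
\[
\|h\|_2=\|h\|_{C^{2,\alpha}}+\|Wh\|_{L^2}+\|W\nabla h\|_{L^2},\qquad
\|f\|_0=\|f\|_{C^{0,\alpha}}+\|Wf\|_{L^2}.
\]
\end{definition}

As $M$ is compact, these norms are equivalent to the H\"older norms, though not uniformly. In particular they are complete.

\subsection{A priori estimate}

\begin{prop}\label{prop:inv}
The operator $\cL\colon C^{2,\alpha}\to C^{0,\alpha}$ is bijective, and $\|h\|_2\leq C_1\|\cL h\|_0$ for all $h\in C^{2,\alpha}$, where $C_1=C_1(n,\alpha,K,\Lambda)$.
\end{prop}

\begin{proof}
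Write $f=\cL h$. Lemma~\ref{lem:gap}(a) gives
\begin{equation}\label{eq:L2}
\|h\|_{L^2}\leq C\|f\|_{L^2}\leq C\|Wf\|_{L^2}.
\end{equation}
So $\cL$ is injective. Being elliptic and formally self-adjoint on a closed manifold, it is bijective.

The function $w=\max\{W-2,0\}$ has compact support in $\Mthin$. It satisfies $w\leq W\leq w+2$ and $|\nabla w|\leq\beta(w+2)$. Put $a=\|wh\|_{L^2}$. By Lemma~\ref{lem:gap}(b) and \eqref{eq:agmon},
\[
\Big(\beta^2+\frac14\Big)a^2\leq q(wh)\leq a\|Wf\|_{L^2}+\beta^2\big(a+2\|h\|_{L^2}\big)^2.
\]
The terms $\beta^2a^2$ cancel, and \eqref{eq:L2} leaves $a^2\leq Ca\|Wf\|_{L^2}+C\|Wf\|_{L^2}^2$. Hence $a\leq C\|Wf\|_{L^2}$, and
\begin{equation}\label{eq:weighted}
\|Wh\|_{L^2}\leq a+2\|h\|_{L^2}\leq C\|Wf\|_{L^2}.
\end{equation}
Since $\cR$ is bounded, \eqref{eq:agmon} with $u=W$ now gives
\[
\|\nabla(Wh)\|_{L^2}^2\leq q(Wh)+C\|Wh\|_{L^2}^2\leq C\|Wf\|_{L^2}^2.
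\]
Therefore $\|W\nabla h\|_{L^2}\leq\|\nabla(Wh)\|_{L^2}+\beta\|Wh\|_{L^2}\leq C\|Wf\|_{L^2}$. Finally, Lemma~\ref{lem:C0}, \eqref{eq:NW} and \eqref{eq:weighted} give $\|h\|_{C^{2,\alpha}}\leq C\|f\|_0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (iii), $E$ vanishes wherever $W>1$, so $\|WE\|_{L^2}=\|E\|_{L^2}\leq\varepsilon$. Interpolating between $|E|\leq\varepsilon$ and $|\nabla E|\leq\Lambda$ gives $\|E\|_{C^{0,\alpha}}\leq C\varepsilon^{1-\alpha}$. Thus
\[
\|E\|_0\leq C\varepsilon^{1-\alpha}.
\]

Choose $\delta_0=\delta_0(n,\alpha,\Lambda)\in(0,1)$ so that, whenever $\|h\|_2\leq\delta_0$, the tensor $\bar g+h$ is a metric whose inverse is uniformly bounded in $C^{0,\alpha}$. We claim that
\begin{equation}\label{eq:Qlip}
\|Q(h)-Q(h')\|_0\leq C_2\big(\|h\|_2+\|h'\|_2\big)\|h-h'\|_2\qquad\text{if }\|h\|_2,\|h'\|_2\leq\delta_0,
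\end{equation}
with $C_2=C_2(n,\alpha,K,\Lambda)$. To see this, use \eqref{eq:Q} and the identity $g^{-1}-g'^{-1}=g^{-1}(h'-h)g'^{-1}$, where $g'=\bar g+h'$. They express $Q(h)-Q(h')$ as a sum of terms
\[
S*\nabla^i(h-h')*\nabla^jh''\qquad\text{with }i+j\leq2,\quad h''\in\{h,h'\},\quad\|S\|_{C^{0,\alpha}}\leq C.
\]
The H\"older part of \eqref{eq:Qlip} follows at once. For the integral part, note that one of $i,j$ is at most $1$. We bound the corresponding factor, multiplied by $W$, in $L^2$, and the other factors in $C^0$. This proves the claim.

Put $\delta=4C_1\|E\|_0$, and take $\varepsilon_0$ so small that $\delta\leq\min\{\delta_0,(4C_1C_2)^{-1}\}$. On the closed ball $\{\|h\|_2\leq\delta\}$ consider the map
\[
F(h)=-\cL^{-1}\big(2E+Q(h)\big).
\]
By Proposition~\ref{prop:inv} and \eqref{eq:Qlip}, $F$ is $\frac12$-Lipschitz and $\|F(0)\|_2\leq\delta/2$. So $F$ maps the ball to itself and has a fixed point $h$. The metric $g_0=\bar g+h$ satisfies
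\[
\Phi(g_0)=0\qquad\text{and}\qquad\|g_0-\bar g\|_{C^{2,\alpha}}\leq\delta\leq C\varepsilon^{1-\alpha}.
\]
After decreasing $\varepsilon_0$ once more, we have $\sec(g_0)\leq-K/2$. By Lemma~\ref{lem:detect}, $g_0$ is smooth and $\Ric(g_0)=-(n-1)g_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The proof above works with $\min\{\mu,\iota\}$ in place of $\mu$, and the constants then also depend on $\iota$. With this choice (iii) holds. Moreover $\|E\|_{L^2}\leq\sqrt v\,\varepsilon$, so (i) holds with $\max\{1,\sqrt v\}\,\varepsilon$ in place of $\varepsilon$.
\end{proof}

\end{document}
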